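\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tV}{\tilde V}
\newcommand{\tN}{\tilde N}
\newcommand{\eps}{\varepsilon}

\title{The constraint equations in the presence of a scalar field:\\ existence and non-existence for large volumetric drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
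We solve Maxwell's drift system with a scalar field in every dimension $n\ge3$, for drifts that may be arbitrarily large, provided they are small as distributions and their divergence is bounded in a subcritical Morrey space. The range of Morrey exponents is sharp: at the critical exponent, for any choice of the other parameters in the focusing regime with non-zero scalar field momentum, there are uniformly small drifts for which the system has no solution.
\end{abstract}

\section{Introduction}

In general relativity, a spacetime containing a scalar field with potential $V\in\mathcal C^\infty(\R)$ is determined by initial data $(\hat g,\hat K,\hat\psi,\hat\pi)$ on a manifold $M$. These are a metric, a second fundamental form, the field and its normal derivative. They are subject to the \emph{constraint equations}
\begin{equation}\label{constraints}
\begin{cases}
R(\hat g)+(\tr_{\hat g}\hat K)^2-|\hat K|^2_{\hat g}=\hat\pi^2+|d\hat\psi|_{\hat g}^2+2V(\hat\psi),\\
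\dv_{\hat g}\hat K-d\tr_{\hat g}\hat K=\hat\pi\,d\hat\psi .
\end{cases}
\end{equation}
Throughout, $M$ is closed and connected, of dimension $n\geq3$, and
$$q=\frac{2n}{n-2},\qquad \kappa=\frac{n-1}{n},\qquad c_n=\frac{n-2}{4(n-1)}.$$
We write $\Delta_g=-\dv_g\nabla$, and $\cL_gW$ is the trace-free part of the Lie derivative of $g$ along $W$. Except in Section \ref{sec:ckf}, the metric $g$ has no non-trivial conformal Killing field.

The classical conformal method turns (\ref{constraints}) into a determined system by prescribing, among other things, the mean curvature $\tau$ (see \cite{CIP}). Maxwell \cite{Max} proposed to prescribe instead a constant $\tau^*$ and a vector field $\tV$, the drift. The remaining parameters are a metric $g$, a transverse-traceless tensor $U$, two functions $\psi,\pi$ and a lapse $\tN>0$, all smooth. Given a function $u>0$ and a vector field $W$, set
\begin{equation}\label{AD}
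A=U+\frac{\tN}{2}\cL_gW,\qquad D=\tN u^{-q}\dv_g(u^q\tV),\qquad \tau=\tau^*+u^{-q}D .
\end{equation}
The data $\hat g=u^{q-2}g$, $\hat K=u^{-2}A+\frac\tau n\hat g$, $\hat\psi=\psi$, $\hat\pi=u^{-q}\pi$ satisfy (\ref{constraints}) if and only if
\begin{equation}\label{system}
\begin{cases}
\displaystyle \Delta_gu+hu=fu^{q-1}+c_n\frac{|A|^2+\pi^2-\kappa D^2}{u^{q+1}}-2c_n\kappa\tau^*\frac Du,\\[2mm]
\dv_gA=\kappa\left(\nabla D-qD\nabla\ln u\right)+\pi\nabla\psi,
\end{cases}
\end{equation}
where $h=c_n(R(g)-|\nabla\psi|^2)$ and $f=c_n(2V(\psi)-\kappa(\tau^*)^2)$. This is the system studied by V\^alcu \cite{Val1}. The version displayed there differs in a few normalising factors; we keep those dictated by (\ref{constraints}), because our proofs use their exact values.

In the focusing case $f>0$, V\^alcu proved existence in dimensions $3,4,5$, under smallness assumptions on $U$, $\pi$, $\nabla\psi$, $\ln\tN$ and the $\mathcal C^{1,\alpha}$ norm of $\tV$. We determine how far the assumption on the drift can be relaxed.

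Let $\cP W=\dv_g(\frac{\tN}{2}\cL_gW)$, let $W_0$ solve $\cP W_0=\pi\nabla\psi$, and put $A_0=U+\frac{\tN}2\cL_gW_0$ and $a_0=c_n(|A_0|^2+\pi^2)$. For $\tV=0$ the system reduces to
\begin{equation}\label{cmc}
\Delta_gu+hu=fu^{q-1}+a_0u^{-q-1}.
\end{equation}
A \emph{strict supersolution} is a smooth positive function for which the left-hand side exceeds the right-hand side everywhere. Strict subsolutions are defined by the opposite inequality. For $\gamma\geq0$ we use the Morrey norm
$$[S]_\gamma=\sup_{x\in M,\ 0<\rho\le1}\ \rho^{2-n-\gamma}\int_{B_x(\rho)}|S|\,dv_g .$$

\begin{theo}\label{thm:exist}
Let $n\geq3$. Assume that $a_0\not\equiv0$ and that (\ref{cmc}) has a strict supersolution. For all $\gamma>0$ and $K>0$ there exists $\delta>0$ such that (\ref{system}) has a smooth solution for every smooth drift satisfying
\begin{equation}\label{hyp}
\|\tV\|_{L^\infty}+\big[(\dv_g\tV)^2\big]_\gamma\le K\qquad\text{and}\qquad\|\tV\|_{H^{-1}}\le\delta .
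\end{equation}
Moreover, $u$ lies between two positive functions that do not depend on $\gamma$, $K$ or $\tV$.
\end{theo}

\begin{rem}\label{rem:hpp}
The lapse and the sign of $f$ are unrestricted. Up to strictness, the supersolution is necessary, since $\tV=0$ satisfies (\ref{hyp}). If $\Delta_g+h$ is coercive, a strict supersolution exists whenever $(\max f^+)^{n-1}\int_Ma_0$ is small enough. Indeed, by \cite[Theorem 3.1]{HPP} there is $C(g,h)>0$ such that $\Delta_gu+hu=Bu^{q-1}+\tilde au^{-q-1}$ has a smooth positive solution for every constant $B>0$ and every smooth $\tilde a>0$ with $B^{n-1}\int_M\tilde a\le C(g,h)$.
\end{rem}

\begin{rem}
The Morrey bound follows from a bound on $\dv_g\tV$ in $L^p$ for some $p>n$. In a chart, with a cut-off $\chi$ and any $K_1>0$, the theorem applies for large $k$ to
$$K_1\chi\sin(kx^1)\,\partial_2\qquad\text{and to}\qquad K_1k^{-1}\chi\sin(kx^1)\,\partial_1 .$$
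The first drift is arbitrarily large in $L^\infty$. For the second, the solution constructed below has $\|\tau-\tau^*\|_{L^2}$ of order $K_1$, so it is arbitrarily far from having constant mean curvature.
\end{rem}

One would like to remove the hypothesis on the drift altogether, at least when $U$, $\pi$ and the potential are small. This is never possible in the focusing case with $\pi\not\equiv0$.

\begin{theo}\label{thm:non}
Let $n\geq3$ and let $(g,U,\tau^*,\psi,\pi,\tN)$ be any parameters such that $f(x_0)>0$ and $\pi(x_0)\neq0$ at some point $x_0$. For every $\eps_0>0$ there are smooth drifts $\tV_k$, supported in any prescribed neighbourhood of $x_0$, such that
$$\|\tV_k\|_{L^\infty}\le\eps_0,\qquad \sup_k\big[|\nabla\tV_k|^2\big]_0<\infty,\qquad \tV_k\to0\ \text{ in } W^{1,p}\text{ for all }p<2,$$
and such that (\ref{system}) with $\tV=\tV_k$ has no smooth solution.
\end{theo}

These drifts tend to $0$ in $L^2$, hence in $H^{-1}$. The two theorems therefore give the exact range of $\gamma$.

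\begin{cor}
Assume that (\ref{cmc}) has a strict supersolution, that $f>0$ and that $\pi\not\equiv0$. Let $\gamma\geq0$. The statement ``for every $K$ there is $\delta>0$ such that (\ref{hyp}) implies that (\ref{system}) is solvable'' holds if and only if $\gamma>0$.
\end{cor}

The main theorem of \cite{Val1} is stated for the more general system
\begin{equation}\label{general}
\begin{cases}
\displaystyle\Delta_gu+hu=fu^{q-1}+\frac{\rho_1+|\Psi+\rho_2\cL_gW|^2}{u^{q+1}}-\frac bu\\[2mm]
\displaystyle\hspace{2.4cm}-c\langle\nabla u,Y\rangle\Big(\frac d{u^2}+\frac1{u^{q+2}}\Big)-\frac{\langle\nabla u,Y\rangle^2}{u^{q+3}},\\[2mm]
\dv_g(\rho_3\cL_gW)=\mathcal R(u).
\end{cases}
\end{equation}
Here the coefficients are arbitrary and smooth, with $\rho_1>0$ and $\rho_3>0$. The operator $\mathcal R$ is continuous from positive $\mathcal C^2$ functions to $\mathcal C^0$ vector fields, and $|\mathcal R(u)|\le C_{\mathcal R}(1+\|u\|^2_{\mathcal C^2}/(\inf u)^2)$. That theorem requires $n\le5$ and the smallness of each of $b$, $Y$, $\Psi$, $\rho_2$, $C_{\mathcal R}$. In fact the dimension plays no role, and the smallness of one product suffices.

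\begin{theo}\label{thm:general}
Let $n\geq3$ and $0<\alpha<1$. Assume that the first equation of (\ref{general}) with $W=0$ has a strict supersolution. There is $\delta>0$, independent of $\rho_2$ and $\mathcal R$, such that (\ref{general}) has a solution $(u,W)\in\mathcal C^{2,\alpha}\times\mathcal C^{1,\alpha}$ whenever $C_{\mathcal R}\|\rho_2\|_{\mathcal C^{0,\alpha}}\le\delta$.
\end{theo}

Let us compare with earlier work. Holst, Maxwell and Mazzeo \cite{HMM} solved the drift system in the non-focusing case, by perturbing solutions of constant mean curvature. In \cite{Val2}, V\^alcu proved a priori bounds for small drifts on locally conformally flat manifolds of dimension $3,4,5$. For the classical conformal method in the focusing case, see Premoselli \cite{Pre}. We know of no published existence theorem for large oscillating drifts, and of no published non-existence theorem in which the drift is the obstruction.

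Theorem \ref{thm:exist} rests on the fact that $|A|^2-\kappa D^2$ is a divergence to leading order. It is an instance of compensated compactness \cite{Mur}. Theorem \ref{thm:non} comes from the next order: an oscillation of amplitude $\eps$ in the drift carries a positive mass of order $\eps^4$, and the focusing equation cannot support too much mass. That oscillations act as matter is a familiar idea \cite{Bur,Tou}, and the quartic mass below is the gravitational wave energy of Brill and Deser \cite{BD}. The spacing of the oscillations is that of Cioranescu and Murat \cite{CM}. The main difficulty is to exclude solutions far from the perturbative regime, and for this we use the positive energy theorem.

Some questions remain open. Theorem \ref{thm:non} says nothing when $\pi\equiv0$ or $f\le0$. In the Lebesgue scale, we do not decide whether a bound on $\dv_g\tV$ in $L^p$, $2<p\le n$, can replace the Morrey bound in (\ref{hyp}). We make no claim of uniqueness.

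\medskip
\noindent\textbf{Outline of the paper.} Section 2 studies the terms of (\ref{system}) that involve the drift. Section 3 proves Theorems \ref{thm:exist} and \ref{thm:general}, and treats conformal Killing fields. Section 4 proves Theorem \ref{thm:non}. A Fourier computation is left to the Annex.

\section{Estimates for the drift terms}

Let $X=\mathcal C^0(M)\cap H^1(M)$. We begin with a linear estimate.

\begin{lemma}\label{lem:linear}
Let $0<\gamma<1$, and let $v$ solve $\Delta_gv+\Lambda v=S$ with $\Lambda>0$ constant, or $\cP v=S$. Then
$$\|v\|_{\mathcal C^{0,\gamma}}\le C[S]_\gamma,\qquad [|\nabla v|^2]_\gamma\le C\|v\|_{L^\infty}[S]_\gamma,\qquad [|\nabla v|^2]_{2\gamma}\le C[S]_\gamma^2 .$$
In particular, the solutions with $[S]_\gamma\le C$ form a precompact subset of $X$. If moreover $S_j\to0$ as distributions, then $\|v_j\|_{L^\infty}+[|\nabla v_j|^2]_\gamma\to0$.
\end{lemma}

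\begin{proof}
By approximation we may take $S$ smooth. The Green function and its gradient are $O(d_g^{2-n})$ and $O(d_g^{1-n})$. Summing over dyadic annuli gives the first estimate.

Let $o$ be the oscillation of $v$ on $B_x(2\rho)$, in a chart. Test the equation with $\eta^2(v-v(x))$, where $\eta$ is a cut-off, and use G\aa rding's inequality in the case of $\cP$. This gives
$$\int_{B_x(\rho)}|\nabla v|^2\le C\rho^{n-2}\big(o^2+\rho^2\|v\|_{L^\infty}^2+o\,\rho^\gamma[S]_\gamma\big).$$
Since $o\le C\min(\|v\|_{L^\infty},\rho^\gamma[S]_\gamma)$, the other two estimates follow. The last assertions follow from Ascoli's theorem and the second estimate, applied to differences.
\end{proof}

Given $\tV$ and a positive $u\in X$, define $D$ by (\ref{AD}), and then $W$ and $A$ by the second equation of (\ref{system}). The first equation becomes (\ref{cmc}) with the additional term
$$E(u,\tV)=c_n\frac{|A|^2-|A_0|^2-\kappa D^2}{u^{q+1}}-2c_n\kappa\tau^*\frac Du$$
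on its right-hand side.

\begin{prop}\label{prop:cc}
Let $0<\gamma<2$ and $K_0>1$. Consider the pairs $(u,\tV)$, with $u\in X$ and $\tV$ smooth, such that
$$K_0^{-1}\le u\le K_0,\qquad [|\nabla u|^2]_\gamma+\|\tV\|_{L^\infty}+[(\dv_g\tV)^2]_\gamma\le K_0 .$$
On this set the following hold.
\begin{enumerate}
\item[(i)] $[E(u,\tV)]_\gamma$ is bounded, and for fixed $\tV$ the map $u\mapsto E(u,\tV)$ is continuous from $X$ to $L^1$.
\item[(ii)] If $u_j\to u$ in $X$ and $\tV_j\to0$ in $H^{-1}$, then $E(u_j,\tV_j)\to0$ as distributions.
\end{enumerate}
\end{prop}

\begin{proof}
We have $D=\tN(\dv_g\tV+q\langle\tV,\nabla\ln u\rangle)$, so $[D^2]_\gamma\le C$. Let $\bar D$ be the mean value of $D/\tN$, and solve $-\Delta_g\varphi=D/\tN-\bar D$. The classical Morrey estimates \cite[Chapter III]{Gia} give
$$[|\nabla^2\varphi|^2]_\gamma+\|\nabla\varphi\|_{\mathcal C^{0,\gamma/2}}\le C .$$
Write $(\nabla^2\varphi)^\circ=\frac12\cL_g\nabla\varphi$ for the trace-free Hessian. Its divergence is $-\kappa\nabla\Delta_g\varphi+\mathrm{Ric}(\nabla\varphi)$. Hence $Z=W-W_0-\nabla\varphi$ satisfies
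\begin{gather}
A=A_0+\tN(\nabla^2\varphi)^\circ+\tfrac{\tN}2\cL_gZ,\label{decomp}\\
\cP Z=\kappa D\,\nabla(\ln\tN-q\ln u)-\tN\,\mathrm{Ric}(\nabla\varphi)-(\nabla^2\varphi)^\circ(\nabla\tN).\label{Z}
\end{gather}
The term $\nabla D$ has cancelled, and $[\cP Z]_\gamma\le C$ by the Cauchy--Schwarz inequality. Lemma \ref{lem:linear} with exponent $\gamma/2$ gives $[|\nabla Z|^2]_\gamma\le C$. Thus $[E]_\gamma\le C$.

If $\tV$ is fixed and $u_j$ converges in $X$, then $D_j$ and $\nabla^2\varphi_j$ converge in $L^2$, and $\cP Z_j$ converges in $L^1$. By Lemma \ref{lem:linear}, $A_j$ converges in $L^2$. This proves (i).

In the situation of (ii), $\tV_j\to0$ weak-$*$ in $L^\infty$, $\dv_g\tV_j\to0$ weakly in $L^2$, and $\nabla\ln u_j$ converges strongly in $L^2$. So $D_j$ and $\nabla^2\varphi_j$ tend to $0$ weakly in $L^2$, $\bar D_j\to0$, and $\nabla\varphi_j\to0$ uniformly. By (\ref{Z}), $\cP Z_j\to0$ as distributions, so $Z_j\to0$ in $H^1$ by Lemma \ref{lem:linear}. Then (\ref{decomp}) gives, up to a term tending to $0$ in $L^1$,
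$$|A_j|^2-|A_0|^2-\kappa D_j^2=2\tN\langle A_0,\nabla^2\varphi_j\rangle+\tN^2\big(|\nabla^2\varphi_j|^2-(\Delta_g\varphi_j)^2\big).$$
By Bochner's formula,
$$|\nabla^2\varphi|^2-(\Delta_g\varphi)^2=\dv_g\big(\nabla^2\varphi(\nabla\varphi)+\Delta_g\varphi\,\nabla\varphi\big)-\mathrm{Ric}(\nabla\varphi,\nabla\varphi).$$
For $\varphi=\varphi_j$ the vector field under the divergence tends to $0$ in $L^2$. For smooth $\eta$, the functions $\eta\tN^2u_j^{-q-1}$ are bounded in $X$, so this quadratic term contributes $o(1)$ to $\int\eta E(u_j,\tV_j)$. The terms linear in $\nabla^2\varphi_j$ or $D_j$ also contribute $o(1)$, since $u_j$ converges uniformly.
\end{proof}

\section{Existence of solutions to the system}

\subsection{The proof of the existence theorem}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We may assume $\gamma<1$. Let $\overline u$ be the strict supersolution, and let $H=1+\max(|h|+|f|)$. The solution $w$ of $(\Delta_g+H)w=a_0$ is positive. For small $t>0$, the function $\underline u=tw$ is less than $\min(1,\overline u)$ and satisfies
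$$\Delta_g\underline u+h\underline u-f\underline u^{q-1}\le ta_0-\underline u<a_0\underline u^{-q-1}.$$
So it is a strict subsolution.

Choose $\Lambda>0$ such that $F(x,t)=(\Lambda-h)t+ft^{q-1}+a_0t^{-q-1}$ is non-decreasing in $t\in[\min\underline u,\max\overline u]$. Put $\Phi_0(u)=(\Delta_g+\Lambda)^{-1}F(\cdot,u)$. By the maximum principle and elliptic estimates, there are $\eta,R>0$ such that $\underline u\le u\le\overline u$ implies
\begin{equation}\label{margin}
\underline u+\eta\le\Phi_0(u)\le\overline u-\eta,\qquad [|\nabla\Phi_0(u)|^2]_\gamma^{1/2}\le R-1 .
\end{equation}
Let $\cK_0=\{u\in X:\underline u\le u\le\overline u,\ [|\nabla u|^2]_\gamma\le R^2\}$. By Proposition \ref{prop:cc}(i), there is $R'$ such that $[F(\cdot,u)]_\gamma+[E(u,\tV)]_\gamma\le R'$ for all $u\in\cK_0$ and all $\tV$ satisfying the first bound in (\ref{hyp}). Let $\cK$ be the intersection of $\cK_0$ with the closure in $X$ of $\{(\Delta_g+\Lambda)^{-1}S:[S]_\gamma\le R'\}$. This set is convex and non-empty, and it is compact by Lemma \ref{lem:linear}.

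Set $e(u)=(\Delta_g+\Lambda)^{-1}E(u,\tV)$. For $\delta$ small, we claim that
$$\|e(u)\|_{L^\infty}\le\eta\quad\text{and}\quad[|\nabla e(u)|^2]_\gamma\le1\qquad\text{for all }u\in\cK .$$
Otherwise there are counterexamples $(u_j,\tV_j)$ with $\tV_j\to0$ in $H^{-1}$. By compactness we may assume that $u_j$ converges in $X$. This contradicts Proposition \ref{prop:cc}(ii) and Lemma \ref{lem:linear}.

By (\ref{margin}) and the claim, $\Phi_0+e$ maps $\cK$ into itself. It is continuous by Proposition \ref{prop:cc}(i) and Lemma \ref{lem:linear}. Schauder's theorem gives a fixed point $u$, that is, a weak solution of (\ref{system}).

It remains to prove smoothness. Write $(\Delta_g+\Lambda)u=S$. If $[S]_{\gamma'}<\infty$ for some $\gamma'<1$, then $[|\nabla u|^2]_{2\gamma'}<\infty$ by Lemma \ref{lem:linear}. As $\tV$ is smooth, Proposition \ref{prop:cc}(i) gives $[S]_{2\gamma'}<\infty$. After finitely many steps, $[S]_{\gamma'}<\infty$ for some $\gamma'>1$, and Green's formula shows that $\nabla u$ is bounded. Hence $D\in L^\infty$, $W\in W^{1,p}$ and $u\in W^{2,p}$ for all $p<\infty$. Schauder estimates, applied alternately to the two equations, finish the proof.
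\end{proof}

\subsection{The case of a metric with conformal Killing fields}\label{sec:ckf}

When $g$ has conformal Killing fields, one of them is added to the drift as a further unknown \cite{Max,HMM}. As in \cite{HMM}, we exclude true Killing fields of the reference solution.

\begin{prop}
Assume that $\pi\nabla\psi$ is $L^2$-orthogonal to the conformal Killing fields of $g$. Let $u_0$ be a solution of (\ref{cmc}) at which the linearised operator has positive first eigenvalue, and assume that $u_0^{q-2}g$ has no non-trivial Killing field. For all $\gamma,K>0$ there is $\delta>0$ such that, if $\tV$ satisfies (\ref{hyp}), then (\ref{system}) with drift $\tV+Q$ has a smooth solution for some conformal Killing field $Q$.
\end{prop}

\begin{proof}
Let $\varphi_0>0$ be the first eigenfunction. For small $t>0$, the functions $u_0\mp t\varphi_0$ are a strict subsolution and a strict supersolution, and we define $\cK_0$ with them. We also take $t$ so small that $\dv_g(u^qQ)\neq0$, as a distribution, for every $u$ between them and every conformal Killing field $Q\ne0$.

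Put $\partial_uQ=\dv_gQ+q\langle Q,\nabla\ln u\rangle$. By weak lower semicontinuity, the form $\int\tN(\partial_uQ)^2$ is positive definite on conformal Killing fields, uniformly in $u\in\cK_0$. The momentum equation is solvable exactly when
$$\int_M\tN\,\partial_u(\tV+Q)\,\partial_uQ'\,dv_g=0\quad\text{for all conformal Killing fields }Q'.$$
This determines $Q=Q(u,\tV)$. It is bounded and continuous in $u$, and it tends to $0$ in the situation of Proposition \ref{prop:cc}(ii). The previous proof now applies to $\tV+Q$, with $\cP$ inverted modulo its kernel.
\end{proof}

\subsection{The general system}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Write the first equation as $\Delta_gu=F_S(x,u,\nabla u)$, with $S=\rho_2\cL_gW$. Let $\overline u$ be the given supersolution. Since $\rho_1>0$, a small constant $\underline u<\overline u$ is a strict subsolution. Both remain strict for all $S$ in a closed ball $\mathcal B$ of $\mathcal C^{0,\alpha}$ centred at $0$. Let $Tu=\max(\underline u,\min(u,\overline u))$, and consider
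\begin{equation}\label{trunc}
\Delta_gu+u=\sigma\big(F_S(x,Tu,\nabla u)+Tu\big),\qquad 0\le\sigma\le1,\quad S\in\mathcal B .
\end{equation}
Evaluating at extrema shows that $|u|\le C$, and hence $|\Delta_gu|\le C(1+|\nabla u|^2)$. The gradient estimate for scalar equations with quadratic growth \cite[Chapter 4]{LU} and Schauder estimates give $\|u\|_{\mathcal C^{2,\alpha}}\le R$, with $R$ independent of $\sigma$ and $S$.

Let $\Pi$ be a continuous retraction of $\mathcal C^2$ onto the closed convex set $\{u\geq\underline u,\ \|u\|_{\mathcal C^2}\le R\}$. Let $W(u)$ solve the second equation of (\ref{general}). For $\alpha<\alpha'<1$ we have $\|\cL_gW(\Pi u)\|_{\mathcal C^{0,\alpha'}}\le CC_{\mathcal R}$. So, for small $\delta$,
$$(u,S)\mapsto\Big((\Delta_g+1)^{-1}\big(F_S(x,Tu,\nabla u)+Tu\big),\ \rho_2\cL_gW(\Pi u)\Big)$$
is a continuous compact map of the convex set $\mathcal C^2\times\mathcal B$ into itself. By the bound for (\ref{trunc}), Schaefer's theorem gives a fixed point.

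At a positive maximum of $u-\overline u$ we would have
$$\Delta_g\overline u+\overline u<\Delta_gu+u=F_S(x,\overline u,\nabla\overline u)+\overline u,$$
which is false. Thus $u\le\overline u$, and likewise $u\geq\underline u$. Hence $Tu=\Pi u=u$, and we have a solution.
\end{proof}

\begin{rem}
The same $\delta$ works when the coefficients of the first equation stay bounded in $\mathcal C^{0,\alpha}$ and move little in $\mathcal C^0$. With Remark \ref{rem:hpp} and Ascoli's theorem, this gives the uniform constant of \cite[Theorem 1.1]{Val1} in every dimension. Also, the terms containing $Y$ add up to at most $\frac14c^2(du^q+1)^2u^{-q-1}$. A strict supersolution of the equation with this term in their place serves for every $Y$.
\end{rem}

\section{Non-existence for oscillating drifts}

On $\R^n$ we write $\xi$ for the Euclidean metric, $\Delta=\Delta_\xi$, and $B(R)$ for the ball of radius $R$ about $0$. The fundamental solution is $G(y)=|y|^{2-n}/((n-2)\omega_{n-1})$, and $\dot H^1=\{v\in L^q:\nabla v\in L^2\}$.

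The \emph{regularised maximum} and \emph{minimum} of $v,w$ are $\frac12(v+w\pm\vartheta(v-w))$, where $\vartheta$ is smooth, even, convex and equal to $|x|$ outside a small interval. The Laplacian of the regularised minimum is at least a convex combination of the Laplacians of $v$ and $w$. The reverse inequality holds for the maximum.

\subsection{Construction of the drifts}

Consider the strictly subharmonic functions
$$u_1=\tfrac14e^{y_1/7},\qquad u_2=1-\Big(\frac2{1+|y|^2}\Big)^{\frac{n-2}2}.$$
We have $u_1>u_2$ for $|y|\le1$ and $u_1<u_2$ for $|y|=7$. Let $u_*$ be their regularised maximum in $B(7)$, and $u_2$ outside. Then $u_*$ is smooth, and
$$\Delta u_*<0,\qquad\tfrac1{12}\le u_*\le1,\qquad u_*=u_1\text{ in }B(1).$$
Fix a radial function $\zeta_0\in\mathcal C^\infty_c(B(1))$, not identically zero. Put $H=-\Delta\zeta_0$ and
$$\varphi=\partial_2\zeta_0,\qquad\beta=-\Delta\varphi,\qquad V_0=He_2+\tfrac7q\,(\partial_1H\,e_2-\partial_2H\,e_1).$$
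A direct computation gives
\begin{equation}\label{V0}
\dv V_0=\beta,\qquad\dv(u_*^qV_0)=0 .
\end{equation}

Fix a small $\rho_0>0$ such that $f$ and $\pi^2$ are bounded below by a positive constant on $B_{x_0}(3\rho_0)$. Let $0<\eps\le1$ and $m\geq1$, let $r>0$ be small in terms of $m$, and define $\varrho$ by
$$\varrho^n=r^{n-2}/m .$$
Then $r\ll\varrho\ll1$. Choose a maximal $2\varrho$-separated set of points $x_i\in B_{x_0}(\rho_0/2)$. Their number is comparable to $\varrho^{-n}$, and the balls $\Omega_i=B_{x_i}(\varrho)$ are disjoint. In normal coordinates $x$ centred at $x_i$, set
\begin{equation}\label{drift}
\tV=\eps\,(\det g)^{-1/2}\,V_0(x/r)\quad\text{in the \emph{cell} }B_{x_i}(r),
\end{equation}
and let $\tV=0$ outside the cells.

Positive constants $c,C$ are independent of $\eps,m,r$, while $C_m$ may depend on $m$. A ball of radius $\rho$ meets at most $C(1+(\rho/\varrho)^n)$ cells. Therefore
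\begin{equation}\label{norms}
\|\tV\|_{L^\infty}\le C\eps,\qquad[|\nabla\tV|^2]_0\le Cm,\qquad\|\tV\|^p_{W^{1,p}}\le Cmr^{2-p}.
\end{equation}

\subsection{A priori estimates}

Let $(u,W)$ be any smooth solution of (\ref{system}) for the drift (\ref{drift}). Divide the first equation by $u$, and absorb the term in $\tau^*$ by Young's inequality. On $B_{x_0}(3\rho_0)$ we get
\begin{equation}\label{log}
\Delta_g\ln u\geq|\nabla\ln u|^2+c\,(u^{q-2}+u^{-q-2})-C-CD^2u^{-q-2}.
\end{equation}

\begin{lemma}\label{lem:apriori}
We have $u\geq C_m^{-1}$ on $B_{x_0}(2\rho_0)$ and $\|W\|_{H^1}\le C_m$. For every Lipschitz function $\eta$ supported in $B_{x_0}(2\rho_0)$,
\begin{equation}\label{form}
\int_M\eta^2\big(|\nabla\ln u|^2+D^2\big)\le C_m\|\eta\|_{H^1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in\mathcal C_c^\infty(B(1))$ be a cut-off equal to $1$ on $B(1/2)$. Define
$$w=1-\chi(x/\varrho)\big(1-u_*(x/r)\big)\quad\text{in each }\Omega_i .$$
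Elsewhere, let $w$ be a fixed cut-off supported in $B_{x_0}(3\rho_0)$ and equal to $1$ on $B_{x_0}(2\rho_0)$. By (\ref{V0}), $\dv_g(w^q\tV)=0$.

We also have $\Delta_gw\le Cm$. Indeed, the main term $r^{-2}\chi\Delta u_*$ is non-positive, and the terms containing derivatives of $\chi$ are $O(r^{n-2}\varrho^{-n})=O(m)$. The difference between $\Delta_g$ and $\Delta$ contributes $O(|x|^2|\partial^2w|+|x||\partial w|)=O(1)$.

Let $\lambda$ be the minimum of $u/w$ on $\{w>0\}$. At a point where it is attained, $\nabla\ln u=\nabla\ln w$, so $D=0$. There we also have $u\le\lambda$ and $\Delta_gu\le\lambda\Delta_gw$. The first equation gives $c\lambda^{-q-1}\le Cm\lambda$, which proves the lower bound.

Let $\mathbf 1$ be the indicator function of the union of the cells, so that $|D|\le C(r^{-1}+|\nabla\ln u|)\mathbf 1$. By the H\"older and Sobolev--Poincar\'e inequalities,
$$r^{-2}\int_{B_{x_i}(r)}\eta^2\le C\int_{\Omega_i}|\nabla\eta|^2+Cr^{n-2}\varrho^{-n}\int_{\Omega_i}\eta^2 .$$
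Hence $r^{-2}\int\mathbf 1\eta^2\le Cm\|\eta\|^2_{H^1}$. On $B_{x_0}(2\rho_0)$, (\ref{log}) gives
$$\Delta_g\ln u\geq(1-C_1u^{-q-2})|\nabla\ln u|^2-C_m(1+r^{-2}\mathbf 1)$$
for some constant $C_1$. Multiply by $\eta^2\Theta$, where $\Theta=\exp\big(C_1u^{-q-2}/(q+2)\big)\in[1,C_m]$, and integrate by parts. The derivative of $\Theta$ cancels the term containing $C_1$, leaving
$$\int\Theta\eta^2|\nabla\ln u|^2\le2\int\Theta\eta\langle\nabla\eta,\nabla\ln u\rangle+C_m\|\eta\|_{H^1}^2 .$$
This yields (\ref{form}).

Finally, test the momentum equation with $W$:
$$\int_M\frac{\tN}4|\cL_gW|^2=\kappa\int_MD\big(\dv_gW+q\langle W,\nabla\ln u\rangle\big)-\int_M\pi\langle\nabla\psi,W\rangle .$$
Apply (\ref{form}) to a cut-off equal to $1$ on $B_{x_0}(\rho_0)$, and to its product with $|W|$. The right-hand side is then at most $C_m\|W\|_{H^1}$. Korn's inequality concludes the proof.
\end{proof}

We now select one cell. It is essential that the first constant below does not depend on $m$.

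\begin{lemma}\label{lem:select}
There is an index $i$ such that
$$\int_{\Omega_i}\Delta_g\ln u\le C\varrho^n,\qquad\int_{\Omega_i}\big(|\nabla\ln u|^2+|\nabla W|^2+|W|^2+u^{q-2}\big)\le C_m\varrho^n .$$
\end{lemma}

\begin{proof}
Let $\eta$ be a fixed cut-off supported in $B_{x_0}(2\rho_0)$ and equal to $1$ on $B_{x_0}(\rho_0)$. We have $\int\eta^2\Delta_g\ln u=2\int\eta\langle\nabla\eta,\nabla\ln u\rangle$. Outside the $\Omega_i$, (\ref{log}) gives $\Delta_g\ln u\geq|\nabla\ln u|^2-C$, while inside them $\nabla\eta=0$. It follows that $\sum_i\int_{\Omega_i}\Delta_g\ln u\le C$.

Put $p=|\nabla\ln u|^2+|\nabla W|^2+|W|^2$. By Lemma \ref{lem:apriori}, $\sum_i\int_{\Omega_i}p\le C_m$. Averaging over the cells, we find $i$ such that
$$\int_{\Omega_i}\big(\Delta_g\ln u+C_m^{-1}p\big)\le C\varrho^n .$$
This gives the first estimate. Next, (\ref{form}) with a cut-off at scale $r$ gives $\int_{\Omega_i}D^2\le C_mr^{n-2}$. So (\ref{log}) implies $\int_{\Omega_i}\Delta_g\ln u\geq c\int_{\Omega_i}u^{q-2}-C_m\varrho^n$, and the second estimate follows.
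\end{proof}

\subsection{Local blow-up analysis}

Fix $\eps$ and $m$, and suppose that solutions exist along a sequence $r=r_k\to0$. We pass to subsequences without comment. For each $k$, take the ball given by Lemma \ref{lem:select}. Its centre converges to a point $x_\infty$. By the two lemmas and Jensen's inequality, the mean of $\ln u$ on this ball converges to some $\ln t$, with $0<t<\infty$. Set
$$s=\eps\,\tN(x_\infty)\,t^{-\frac{q+2}2}.$$
In the coordinates $y=x/r_k\in B(R_k)$, where $R_k=\varrho_k/r_k\to\infty$, define by their components
\begin{gather*}
g_k=g(r_ky),\qquad u_k=e^{\ell_k}=t^{-1}u(r_ky),\\
(A_k,D_k,W_k)=t^{-\frac{q+2}2}\,(r_kA,\,r_kD,\,W)(r_ky).
\end{gather*}
This is a homothety of the initial data, so the new quantities solve a system of the form (\ref{system}). In $\mathcal C^\infty_{loc}(\R^n)$, we have $g_k\to\xi$, the lapse tends to a constant, and the new $h,f,\pi,\tau^*,U,\nabla\psi$ tend to $0$. The new $f$ is still positive. Moreover,
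$$D_k=s_k(y)\,(\beta+qV_0\cdot\nabla\ell_k),\qquad s_k\to s\text{ uniformly on }B(1).$$

By Lemma \ref{lem:select}, $\nabla\ell_k$ and $\nabla W_k$ are bounded in $L^2(B(R_k))$. By the Sobolev--Poincar\'e inequality, $\ell_k$ and $W_k$ minus their means are bounded in $L^q(B(R_k))$. The mean of $\ell_k$ tends to $0$ and that of $W_k$ is bounded. Hence
$$\ell_k\rightharpoonup\ell\text{ in }H^1_{loc},\qquad A_k\rightharpoonup A_\infty=\tfrac12\cL_\xi W_\infty\text{ in }L^2_{loc},\qquad\ell,W_\infty\in\dot H^1 .$$
Outside $\overline{B(1)}$ the momentum equation is linear and does not involve $u_k$. So $A_k\to A_\infty$ smoothly there, with $\dv A_\infty=0$. The fundamental solution of the Lam\'e operator then gives $\nabla^jA_\infty=O(|y|^{1-n-j})$.

The first equation gives
\begin{equation}\label{rescaled}
\Delta_{g_k}\ell_k\geq|\nabla\ell_k|^2+c_n(|A_k|^2-\kappa D_k^2)u_k^{-q-2}-o(1),
\end{equation}
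where $o(1)$ tends to $0$ in $L^1_{loc}$, and uniformly outside $B(1)$. Thus $\mu=\Delta\ell$ is a Radon measure, non-negative outside $\overline{B(1)}$. We call $\cF=\mu(\R^n)$ the \emph{flux}. The super-mean-value inequality also gives
\begin{equation}\label{mean}
\liminf_k\ell_k(y_k)\geq\frac1{|B_y(\rho)|}\int_{B_y(\rho)}\ell\qquad\text{if }y_k\to y\text{ and }|y|>1+\rho .
\end{equation}

\begin{lemma}\label{lem:flux}
The flux is finite, and $\displaystyle\cF+\frac cm\big(t^{q-2}+t^{-q-2}\big)\le\frac Cm$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:select} reads $\int_{B(R_k)}\Delta_{g_k}\ell_k\le C/m$. Split this integral with $\chi_L=\chi(\cdot/L)$, for $L>2$. The part containing $\chi_L$ tends to $\int\chi_Ld\mu$. By (\ref{log}), the other part is at least
$$r_k^2\int_{B(R_k)}(1-\chi_L)\Big(c\,(tu_k)^{q-2}+c\,(tu_k)^{-q-2}-C\Big).$$
Now $r_k^2R_k^n=1/m$, and the $L^q$ bound shows that $u_k(R_k\,\cdot)\to1$ in measure on $B(1)$. Apply Fatou's lemma, and then let $L\to\infty$.
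\end{proof}

At this stage $t$ may be tiny, so that $s$ is large and no expansion is available. The next lemma handles this case. We use the positive energy theorem for spin manifolds \cite{Wit,PT}, valid in all dimensions \cite{CB}, in the following form.

\begin{quote}
\emph{Let $(\hat g,\hat K)$ be smooth data on $\R^n$ satisfying the dominant energy condition $R+(\tr\hat K)^2-|\hat K|^2\geq2|\dv\hat K-d\tr\hat K|$, with both sides integrable. Suppose that near infinity $\hat g=w^{q-2}\xi$, where $w=t_0+b_1G+O(|y|^{1-n})$ with $t_0>0$, and that $\hat K=O(|y|^{1-n})$, with the corresponding decay of derivatives. Then $b_1\geq0$.}
\end{quote}

\begin{lemma}\label{lem:pmt}
For every value of $s$, we have $\cF\geq0$.
\end{lemma}

\begin{proof}
Let $L_{\tilde g}=\Delta_{\tilde g}+c_nR(\tilde g)$. If $\tilde A$ is trace-free, the data $(w^{q-2}\tilde g,\ w^{-2}\tilde A+\frac{\tilde\tau}nw^{q-2}\tilde g)$ satisfy the dominant energy condition wherever
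\begin{equation}\label{dec}
c_n^{-1}L_{\tilde g}w>|\tilde A|^2w^{-q-1}+2w^{-q/2}\,\big|\dv_{\tilde g}\tilde A-\kappa w^q\nabla\tilde\tau\big| .
\end{equation}
The rescaled solutions satisfy the dominant energy condition everywhere, because $V(\psi)>0$. Outside $B(1)$ their mean curvature $\tau_k$ is constant, and they satisfy (\ref{dec}). This follows from $f>0$ and from $|\nabla\psi|^2u+\pi^2u^{-q-1}\geq2|\pi\nabla\psi|u^{-q/2}$.

\medskip\noindent\textbf{Step 1: the exterior mass.} Outside $\overline{B(1)}$ we have $L_{g_k}u_k>0$. By the weak Harnack inequality and interior estimates, $u_k$ is bounded in $W^{1,1}_{loc}$ there and $L_{g_k}u_k$ is bounded in $L^1_{loc}$. Hence $u_k\to e^\ell$ in $L^1_{loc}$ there.

Let $\zeta$ be a cut-off equal to $0$ on $B(2)$ and to $1$ outside $B(3)$. Put
$$v_k=\zeta u_k+1-\zeta,\qquad v=\zeta e^\ell+1-\zeta .$$
The measures $\nu_k=L_{g_k}v_k$ converge weakly to $\nu=\Delta v$, and they are non-negative outside $\overline{B(3)}$. Since $v>0$, the Riesz representation theorem shows that $v-G*\nu$ is constant. Since $\ell\in L^q$, the constant is $1$. Let $b_0=\nu(\R^n)\in(-\infty,+\infty]$.

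Suppose first that $b_0\geq0$. From $v\geq1+G*(\nu|_{B(L)})$ for all $L>3$, we get $\liminf_{|y|\to\infty}\ell(y)/G(y)\geq0$. On the other hand, the spherical means of $\ell$ are $(\cF+o(1))G$ at infinity. So $\cF\geq0$. It remains to exclude $b_0<0$, which we now assume.

\medskip\noindent\textbf{Step 2: a comparison function.} Let $\theta=\frac{|b_0|}2G-C_2|y|^{4-2n}$. As $\Delta\theta=2(n-2)^2C_2|y|^{2-2n}$, we may fix $C_2$ so that
\begin{equation}\label{theta}
\Delta\theta\geq2^{q+1}c_n|A_\infty|^2+|y|^{2-2n}\qquad\text{for }|y|\geq3 .
\end{equation}
For large $L$, let $\tilde\chi$ be a cut-off equal to $1$ on $B(3L)$ and supported in $B(4L)$. Let $\eta$ be the value of $\frac{|b_0|}8G$ at radius $2L$, and set
$$w=1-\eta+\theta+G*(\tilde\chi\nu),\qquad\text{so that}\qquad v-w=\eta-\theta+G*((1-\tilde\chi)\nu).$$
On $L\le|y|\le2L$, the last term is $o(L^{2-n})$ and $\theta\geq2\eta$. We fix $L$ so large that $v<w$ on this annulus. We then fix $L'>4L+1$ such that $\theta\le\eta/2$, and hence $v\geq w+\eta/2$, for $|y|\geq L'-1$.

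By means of a fixed cut-off, choose $(\tilde g_k,\tilde A_k,\tilde\tau_k)$ equal to $(g_k,A_k,\tau_k)$ on $B(3L')$ and to $(\xi,A_\infty,0)$ outside $B(4L')$, with $\tilde A_k$ trace-free. These converge smoothly to $(\xi,A_\infty,0)$ on $L\le|y|\le4L'$. For large $k$, the Green function $G_k$ of $L_{\tilde g_k}$ on $\R^n$ is positive and at most $2G$, and it converges smoothly to $G$ off the diagonal. For $|y|\geq L$, define
$$w_k=1-\eta+\theta+\int G_k(\cdot,y')\,\tilde\chi(y')\,\nu_k(y')\,dv_{\tilde g_k}(y').$$
For large $k$ this function has the following properties.
\begin{enumerate}
\item[(a)] $w_k\geq1/2$, provided $L$ was chosen large enough. Indeed, the negative part of $\nu_k$ is supported in $\overline{B(3)}$ and has bounded mass.
\item[(b)] $u_k<w_k$ on $L\le|y|\le2L$. Indeed, $v_k$ minus the integral term is annihilated by $L_{\tilde g_k}$ on $B(3L)$. It converges in $L^1_{loc}$, hence uniformly on $\overline{B(2L)}$.
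\item[(c)] $u_k>w_k$ on $L'\le|y|\le2L'$. This follows from (\ref{mean}), since $w_k\to w$ smoothly outside $\overline{B(4L)}$.
\item[(d)] $w_k$ satisfies (\ref{dec}) for $(\tilde g_k,\tilde A_k,\tilde\tau_k)$ on $|y|\geq L$. This follows from (a) and (\ref{theta}), as $\tilde\chi\nu_k\geq0$ there. All error terms vanish outside $B(4L')$ and tend to $0$ uniformly inside. Note that $w_k$ is bounded where $\nabla\tilde\tau_k\ne0$.
\end{enumerate}

\noindent\textbf{Step 3: gluing.} As in Lohkamp's compactification argument \cite{Loh}, we glue by taking a minimum of supersolutions. Fix a large $k$. Let $\tilde u$ equal $u_k$ on $B(2L)$, the regularised minimum of $u_k$ and $w_k$ on $L\le|y|\le2L'$, and $w_k$ outside $B(L')$. By (b) and (c), $\tilde u$ is well defined and smooth when the regularisation is fine enough. Since (\ref{dec}) is strict for both functions, it then also holds for $\tilde u$ on $|y|\geq L$.

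The data built from $(\tilde u,\tilde g_k,\tilde A_k,\tilde\tau_k)$ therefore satisfy the dominant energy condition on all of $\R^n$. Near infinity, their energy density is $O(|y|^{2-2n})$ and their momentum density is zero. Moreover $\tilde u=1-\eta+b_1G+O(|y|^{1-n})$, with
$$b_1=\frac{|b_0|}2+\int\tilde\chi\,d\nu+o(1)\le\frac{b_0}2+o(1)<0 .$$
This contradicts the positive energy theorem.
\end{proof}

When $s$ is small, we can bound the flux from below quantitatively. We do not assume that $\nabla\ell_k$ converges strongly.

\begin{lemma}\label{lem:quartic}
There are $s_0,c_0>0$, depending only on $n$ and $\zeta_0$, such that $\cF\geq c_0s^4$ if $s\le s_0$.
\end{lemma}

\begin{proof}
In this proof, $C$ depends only on $n$ and $\zeta_0$.

\medskip\noindent\textbf{Step 1: a universal lower bound.} By (\ref{mean}) and $\ell\in L^q$, there is $R$ such that $u_k\geq1/2$ on $\partial B(R)$ for large $k$. For large $k$, the quotient $u_k/u_*$ has no local minimum in $B(R)$. At such a point we would have $D_k=0$ by (\ref{V0}), and so
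$$-o(1)\le\frac{\Delta_{g_k}u_k}{u_k}\le\frac{\Delta_{g_k}u_*}{u_*}\le\max_{\overline{B(R)}}\frac{\Delta u_*}{u_*}+o(1),$$
which is impossible because $\Delta u_*<0$. Hence $u_k\geq1/24$ on $B(1)$.

\medskip\noindent\textbf{Step 2: the limit equations.} Let $\sigma$ be the weak limit of the measures $|\nabla\ell_k|^2dy$. Its mass $\cE$ is finite, and $\sigma\geq|\nabla\ell|^2dy$. Since $D_k^2\le Cs^2(1+|\nabla\ell_k|^2)\mathbf 1_{B(1)}$, (\ref{rescaled}) gives $\mu\geq\frac12\sigma-Cs^2\mathbf 1_{B(1)}$ for small $s$. Testing this with $\eta^2$ and using Sobolev's inequality, we obtain
\begin{equation}\label{hardy}
\int\eta^2d\sigma\le C\int|\nabla\eta|^2\qquad\text{for }\eta\in\mathcal C^\infty_c(\R^n).
\end{equation}
Write
$$A_\infty=s(\nabla^2\varphi)^\circ+A',\qquad D'=qsV_0\cdot\nabla\ell,\qquad\cN=|\nabla^2\varphi|^2-\beta^2 .$$
The function $\cN$ is supported in $B(1)$ and has integral zero. In (\ref{rescaled}), expand $|A_k|^2$ about $s(\nabla^2\varphi)^\circ$ and discard the square of the remainder. Expand $D_k^2$ as well, and bound its quadratic part by $Cs^2|\nabla\ell_k|^2$. In the limit,
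\begin{equation}\label{limH}
\mu\geq(1-Cs^2)\sigma+c_ne^{-(q+2)\ell}\Big(s^2\cN+2s\langle\nabla^2\varphi,A'\rangle-2\kappa s\beta D'\Big).
\end{equation}
The momentum equation becomes
\begin{equation}\label{limM}
\dv A'=\kappa\nabla D'-\kappa qs\beta\nabla\ell+j,
\end{equation}
where $j$ is a vector measure with $|j|\le Cs\sigma$.

By (\ref{hardy}) and the Cauchy--Schwarz inequality, the right-hand side of (\ref{limM}) has norm at most $Cs\cE^{1/2}$ in the dual of $\dot H^1$. Since $A'=\frac12\cL_\xi(W_\infty-s\nabla\varphi)$, Korn's inequality gives
\begin{equation}\label{remainder}
\|A'\|_{L^2}+\|D'\|_{L^2}\le Cs\cE^{1/2}.
\end{equation}
Testing (\ref{limM}) with $\nabla\varphi$, and using $2c_n\kappa q=1$, we find
\begin{equation}\label{cross}
c_n\int\Big(2s\langle\nabla^2\varphi,A'\rangle-2\kappa s\beta D'\Big)=s^2\int\beta\,\nabla\varphi\cdot\nabla\ell+O(s^2\cE).
\end{equation}

\noindent\textbf{Step 3: the choice of a multiplier.} Let
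$$z=c_nG*\cN,\qquad\lambda=-G*\dv(\beta\nabla\varphi),\qquad\omega_1=\lambda-qz .$$
For small $s$, the function $\omega=1+s^2\omega_1$ is positive, and we integrate (\ref{limH}) against it. The left-hand side gives $\cF+s^2\int\nabla\omega_1\cdot\nabla\ell$.

On $B(1)$, Step 1 implies
\begin{gather*}
\omega e^{-(q+2)\ell}=1+s^2\omega_1-(q+2)\ell+O(\ell^2+s^2|\ell|),\\
|\omega e^{-(q+2)\ell}-1|\le C(s^2+|\ell|).
\end{gather*}
Use the first expansion for the term containing $\cN$. Use the second, with (\ref{remainder}) and (\ref{cross}), for the two other terms. As $\|\ell\|_{L^2(B(1))}\le C\cE^{1/2}$, all errors are $O(s^2\cE+s^4\cE^{1/2})=O(s^2\cE+s^6)$. The right-hand side is therefore at least
$$(1-Cs^2)\cE+s^2\int\nabla\big(\lambda-(q+2)z\big)\cdot\nabla\ell+s^4\int\nabla\omega_1\cdot\nabla z-Cs^6 .$$
Hence
$$\cF\geq(1-Cs^2)\cE-2s^2\|\nabla z\|_{L^2}\cE^{1/2}+s^4\int\nabla(\lambda-qz)\cdot\nabla z-Cs^6 .$$
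Minimising over $\cE\geq0$ gives $\cF\geq\mathcal Is^4-Cs^6$, where
\begin{equation}\label{I}
\mathcal I=\int\beta\,\nabla\varphi\cdot\nabla z-(q+1)\int|\nabla z|^2 .
\end{equation}
By Lemma \ref{lem:annex} in the Annex, $\mathcal I>0$.
\end{proof}

\subsection{Proof of the non-existence theorem}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Suppose that, for some $\eps$ and $m$, solutions exist along a sequence $r_k\to0$. Lemmas \ref{lem:flux} and \ref{lem:pmt} give $C^{-1}\le t\le C$, with $C$ independent of $\eps$ and $m$. Hence $C^{-1}\eps\le s\le C\eps$. If $\eps$ is small enough, independently of $m$, Lemmas \ref{lem:flux} and \ref{lem:quartic} then give
$$c\,\eps^4\le\cF\le C/m .$$
Now fix such an $\eps$, small enough that also $\|\tV\|_{L^\infty}\le\eps_0$. Then fix $m$ so large that the last inequality fails. For all sufficiently small $r$, the system (\ref{system}) with the drift (\ref{drift}) has no solution. The required bounds on these drifts are (\ref{norms}).
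\end{proof}

\section{Annex}

\begin{lemma}\label{lem:annex}
The constant $\mathcal I$ defined in (\ref{I}) is positive.
\end{lemma}

\begin{proof}
Let $T=\nabla\varphi\otimes\nabla\varphi$. Differentiation gives
\begin{gather*}
\cN=-\Delta\tr T-\dv\dv T,\qquad\beta\nabla\varphi=\dv T-\tfrac12\nabla\tr T,\\
|\nabla T|^2-2|\dv T|^2+|\nabla\tr T|^2=2\dv\Big(|\nabla\varphi|^2\big(\nabla^2\varphi(\nabla\varphi)-\beta\nabla\varphi\big)\Big).
\end{gather*}
Let $\hat T(p)$ be the unitary Fourier transform. For $p\neq0$, put $a=\hat T(p)(p,p)/|p|^2$. Let $T_\perp$ be the restriction of $\hat T(p)$ to $p^\perp$, and let $b=\tr T_\perp$.

The first identity gives $\hat\cN=-|p|^2b$, so $\hat z=-c_nb$. The second, together with $(q+1)c_n-\frac12=\frac n{4(n-1)}$, gives
\begin{align*}
\mathcal I&=-\frac{c_n}2\int|p|^2\operatorname{Re}\big((a-b)\bar b\big)-(q+1)c_n^2\int|p|^2|b|^2\\
&=-\frac{c_n}4\int|p|^2\Big(\frac n{n-1}|b|^2+2\operatorname{Re}(a\bar b)\Big).
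\end{align*}
Integrating the third identity gives $\int|p|^2\big(|T_\perp|^2+|b|^2+2\operatorname{Re}(a\bar b)\big)=0$. Consequently
$$\mathcal I=\frac{c_n}4\int|p|^2\Big(|T_\perp|^2-\frac{|b|^2}{n-1}\Big)dp .$$
The bracket is the squared norm of the trace-free part of $T_\perp$, so it is non-negative.

Since $\varphi=\partial_2\zeta_0$ with $\zeta_0$ radial, we have $\int(\partial_2\varphi)^2=3\int(\partial_1\varphi)^2>0$. Thus the restriction of $\hat T(0)$ to $e_3^\perp$ is not a multiple of the identity. By continuity, the bracket is positive for small $p$ with direction close to $e_3$. Hence $\mathcal I>0$.
\end{proof}

\end{document}
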